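# Starobinsky Inflation with a Free Modulus: A Strictly No-Scale Model for $\mathcal F$-$SU(5)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** No-Scale Supergravity supplies both the boundary conditions $M_0=A=B_\mu=0$ of the $\mathcal F$-$SU(5)$ model and a realization of Starobinsky inflation. In the first application the modulus $T$ is a flat direction. In the second it has been frozen by hand or by a departure from the No-Scale structure. We obtain both from one tree-level Lagrangian, with the undeformed $SU(N,1)/SU(N)\times U(1)$ Kähler potential and a renormalizable superpotential independent of $T$. We first show that such a theory cannot sustain even one e-fold with $-\dot H/H^2\le0.1$ if its gauge kinetic functions are regular, with positive real part, on the whole coset. We then evade this obstruction with an anomaly-free $U(1)$ sector that has no Fayet-Iliopoulos term. Throughout a specified weak-coupling region the full potential is bounded below by the Starobinsky potential, and in a benchmark it attains the bound to about one part in $10^4$. Every scalar other than the inflaton is stabilized. The construction extends to any single-field No-Scale model with a frozen modulus. In the vacuum $T$ is exactly flat, the gravitino mass is arbitrary, and the function that held $T$ in place generates $M_{1/2}$.

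## Introduction

Measurements of the Cosmic Microwave Background (CMB) favor inflation on a plateau, of which the Starobinsky model [1] is the prototype. The Large Hadron Collider, meanwhile, has left the scale of supersymmetry (SUSY) breaking undetermined. It is therefore valuable to have a framework that produces a plateau without constraining the gravitino mass.

No-Scale Supergravity [2] is a natural candidate. Li, Maxin, Nanopoulos and Walker [3] base the one-parameter spectrum of No-Scale $\mathcal F$-$SU(5)$ on its Kähler potential. They connect that model to inflation through the result of Ellis, Nanopoulos and Olive [4], that the same Kähler potential with a Wess-Zumino superpotential gives the Starobinsky potential. The two halves of this connection assume opposite things about the modulus $T$. The SUSY breaking scale is to be determined radiatively because $T$ is flat at tree level, whereas the inflaton potential is computed with $T$ held fixed. If $T$ is released, it runs away and there is no inflation.

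The standard remedy adds quartic terms to the Kähler potential [5,6]. It is used in the general classification of No-Scale Starobinsky models [7] and in recent work on their radiative corrections [8]. Quartic terms in $T$ deform the coset, and they lift the flat direction once the gravitino is massive. Other remedies enlarge the geometry by a dilaton [9], or give $T$ a superpotential, whose backreaction tends to spoil the plateau [10]. Some change is unavoidable for a pure $F$-term potential. On the undeformed coset, the sgoldstino bound of Ref. [11] gives $\eta\lesssim-2/3$ wherever the slope is small, for every superpotential.

Three earlier ideas are closest to ours. Antusch *et al.* [12] stabilize the modulus with the inflationary energy itself, through an extra coupling in the Kähler potential. $D$-terms, including those with $T$-dependent gauge couplings, have been combined with No-Scale moduli in Ref. [13], using a gauged shift of $T$, a Fayet-Iliopoulos term, or a superpotential for $T$. Finally, it is known in global SUSY that a $D$-term can lift an $F$-term runaway [14].

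The purpose of this work is to realize the connection proposed in Ref. [3] in a single Lagrangian, with $T$ dynamical and the No-Scale structure intact. To our knowledge this has not been done before. We first identify what any such model must contain, then construct one, and then compute its spectrum and vacuum. The analysis is at tree level, in units $M_P=1$.

## The Strict No-Scale Framework

We call a theory *strictly No-Scale* if

$$
K=-3\ln\Omega,\qquad \Omega=T+\overline T-\tfrac13\sum_i|\Phi_i|^2,\qquad W=W(\Phi), \tag{1}
$$

the gauge group acts linearly on the $\Phi_i$, $T$ is neutral, and there is no Fayet-Iliopoulos term. The gauge kinetic matrix $f_{ab}(T,\Phi)$ is left free. It must in fact depend on $T$ if $F^T$ is to generate $M_{1/2}$. The scalar potential is [2]

$$
V=\frac{U}{\Omega^2},\qquad U=\sum_i|W_i|^2+\tfrac12\,({\rm Re}f)^{-1}_{ab}D_aD_b,\qquad D_a=\Phi^\dagger t_a\Phi . \tag{2}
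$$

We denote its $D$-term part by $V_D$, so that $0\le V_D\le V$.

Consider one matter field $\phi$ with $F$-term $h(\phi)=\partial W/\partial\phi$, and freeze $T=1/2$. With $z=\phi/\sqrt3$, the potential of this *frozen model* is

$$
V_0(z)=\frac{|h(\sqrt3 z)|^2}{(1-|z|^2)^2}, \tag{3}
$$

and the canonical field $x$ is defined by $|z|=\tanh(x/\sqrt6)$. The Wess-Zumino model of Refs. [3,4], at its special coupling $\lambda=\mu/3$, has

$$
h=M\phi\,\bigl(1-\phi/\sqrt3\bigr). \tag{4}
$$

For real $z$ this gives the Starobinsky potential

$$
V_S=\frac{3M^2z^2}{(1+z)^2}=\frac34M^2\Bigl(1-e^{-\sqrt{2/3}\,x}\Bigr)^2, \tag{5}
$$

where the CMB amplitude fixes $M\simeq1.3\times10^{-5}$.

## Minimal Requirements for Inflation

This section shows that a strictly No-Scale theory can inflate only if its gauge sector has a special form. We use the coordinates $s=\ln\Omega$, ${\rm Im}\,T$ and $\Phi_i$. The kinetic energy of homogeneous fields is $\frac34\dot s^2+\mathcal K_1+\mathcal K_2$, with

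$$
\mathcal K_1=e^{-s}|\dot\Phi|^2,\qquad \mathcal K_2=3e^{-2s}\Bigl[{\rm Im}\bigl(\dot T-\tfrac13\Phi^\dagger\dot\Phi\bigr)\Bigr]^2. \tag{6}
$$

At a given point, let $n=({\rm Re}f)^{-1}D$. Holding this real vector and $\Phi$ fixed, define $\rho_n(T)=n^{\rm T}({\rm Re}f)\,n$. Differentiating Eq. (2) gives

$$
\partial_sV=-2V-V_D\,\partial_s\ln\rho_n , \tag{7}
$$

where the last term is absent if $V_D=0$. The first term is the familiar runaway.

Suppose that, at fixed $\Phi$, $f$ is holomorphic with ${\rm Re}f>0$ on the whole half-plane $\Omega>0$. Then $\rho_n$ is a positive harmonic function there. By the Schwarz-Pick lemma, $|\nabla\ln\rho_n|$ is at most the inverse distance to the boundary, which is $2/\Omega$. Since $\partial_s=(\Omega/2)\,\partial/\partial{\rm Re}T$, we have $|\partial_s\ln\rho_n|\le1$, and so

$$
\partial_sV\le-2V+V_D\le-V. \tag{8}
$$

By Eq. (6), the slow-roll parameter of the potential then obeys $\epsilon_V\ge\frac13(\partial_sV/V)^2\ge\frac13$.

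A rapidly turning trajectory does not escape this bound. In a spatially flat universe with vanishing gauge fields, the equation for $s$ is

$$
\tfrac32(\ddot s+3H\dot s)=-\partial_sV-\mathcal K_1-2\mathcal K_2\ \ge\ V-2(\mathcal K_1+\mathcal K_2).
$$

Let $\epsilon=-\dot H/H^2$ and $u=ds/dN$, where $N$ counts e-folds. The Friedmann equations give $V=(3-\epsilon)H^2$ and $\mathcal K_1+\mathcal K_2=(\epsilon-\frac34u^2)H^2$. The inequality becomes

$$
\frac{du}{dN}\ge(2-u)(1-\epsilon-u).
$$

While $\epsilon\le\epsilon_0<1/3$, we have $|u|\le u_0\equiv\sqrt{4\epsilon_0/3}<2/3$, and both factors on the right are positive. Such a period can therefore last at most

$$
\Delta N\le\frac{2u_0}{(2-u_0)(1-\epsilon_0-u_0)}. \tag{9}
$$

For $\epsilon_0=0.1$ this is less than $0.84$ e-folds.

Sustained inflation with small $\epsilon$ thus requires a nonzero $D$-term, together with a $T$-dependent gauge kinetic function that is singular or loses positivity somewhere in the coset. Constant $f$ is excluded, as is $f=f_0+f_1T$ with positive coefficients. A gauge coupling that diverges at a finite value of the modulus is, however, a known feature of M-theory on $S^1/Z_2$ [15].

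## The $U(1)$ Sector

We now arrange for a fixed fraction of the inflationary energy to be a $D$-term. In addition to the neutral inflaton $\phi$, we introduce a $U(1)$ gauge group and the following chiral fields, all entering $K$ as in Eq. (1).

| Field | $Y$ | $\chi_+$ | $\chi_-$ | $X$ | $\psi_1$ | $\psi_2$ | $\psi_3$ | $\psi_4$ |
|---|---|---|---|---|---|---|---|---|
| Charge $q$ | $0$ | $1$ | $-1$ | $-2$ | $2$ | $-1$ | $1$ | $0$ |

The spectrum is vector-like, so there are no anomalies. The superpotential is

$$
W=W_0+Y\bigl(y_1\chi_+\chi_--\sqrt{P_0}\,h(\phi)\bigr)+\frac{y_2}{\sqrt2}X\chi_+^2+y_3\,\chi_-(\psi_1\psi_2+\psi_3\psi_4)+W_{\rm vis}. \tag{10}
$$

The $y_i$ are positive, the constant $P_0>0$ is fixed below, and $h$ is the holomorphic function that defines the frozen model. For Eq. (4) all the new terms are at most cubic.

We take the visible fields to have a supersymmetric minimum at the origin. A frozen vacuum expectation value that breaks flipped $SU(5)$ only adds a constant to $\Omega$, which is absorbed in $T$.

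When $h\ne0$, the $F$-terms can be made small only along the runaway $\chi_+\to0$, $\chi_-\to\infty$. The $D$-term blocks it, as in Ref. [14]. The resulting minimum can be found exactly. Write $\rho={\rm Re}f=1/g^2$ for the new $U(1)$, with $f=f(T,\phi)$, and restrict to the weak-coupling region

$$
\rho>2/y_3^2 . \tag{11}
$$

We minimize $U$ at fixed $T$ and $\phi$ in three steps.

First, let $d=\max(|\chi_-|^2-|\chi_+|^2,\,0)$. If $d>0$, then $-D=d+\delta$ with $\delta\ge-2\sum|\psi_i|^2$. Hence

$$
D^2\ge d^2+2d\,\delta\ge d^2-4|\chi_-|^2\sum|\psi_i|^2 ,
$$

and the final bound is trivial if $d=0$. The $F$-terms of the $\psi_i$ add $y_3^2|\chi_-|^2\sum|\psi_i|^2$ to $U$, which compensates the negative term by Eq. (11). Dropping other non-negative terms and writing $p=\chi_+\chi_-$, we get

$$
U\ge\bigl|y_1p-\sqrt{P_0}\,h\bigr|^2+\frac{y_2^2}{2}|\chi_+|^4+\frac{d^2}{2\rho}. \tag{12}
$$

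Second, define $\sigma=\sqrt{1+y_2^2\rho}$ and $a=(\sigma-1)/\rho$. For $|\chi_-|\ge|\chi_+|$, the last two terms of Eq. (12) equal

$$
a|p|^2+\frac{\bigl(|\chi_-|^2-\sigma|\chi_+|^2\bigr)^2}{2\rho}. \tag{13}
$$

For $|\chi_-|<|\chi_+|$ they equal $(\sigma^2-1)|\chi_+|^4/(2\rho)$, which exceeds $a|p|^2$.

Third, we minimize $|y_1p-\sqrt{P_0}h|^2+a|p|^2$ over $p$. The result is

$$
U\ge\frac{P_0\,|h(\phi)|^2}{P(\rho)},\qquad P(\rho)\equiv1+\frac{y_1^2}{a}=1+\frac{y_1^2}{y_2^2}\Bigl(1+\sqrt{1+y_2^2\rho}\Bigr). \tag{14}
$$

Every step is an equality when the visible fields vanish and

$$
Y=X=\psi_i=0,\qquad|\chi_-|^2=\sigma|\chi_+|^2,\qquad p=\frac{P-1}{y_1P}\sqrt{P_0}\,h . \tag{15}
$$

Equation (14) is therefore the global minimum of $U$ at fixed $T$ and $\phi$.

For $h\neq0$ this minimum is non-degenerate in the new fields, apart from the gauge direction. In the $\chi_\pm$ directions this follows from Eqs. (12) and (13), since $p$ and $|\chi_-|^2-\sigma|\chi_+|^2$ are gauge-invariant coordinates. The other fields have no linear terms in $U$, and their quadratic terms are

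$$
\bigl|y_1\chi_-Y+\sqrt2\,y_2\chi_+X\bigr|^2+\bigl(y_1^2|\chi_+|^2+P_0|h'|^2\bigr)|Y|^2+\frac{2d}{\rho}|X|^2+\sum_i\Bigl(y_3^2|\chi_-|^2-\frac{q_id}{\rho}\Bigr)|\psi_i|^2 .
$$

By Eq. (11) this form is positive definite, even without the $h'$ term.

## Modulus Stabilization and the Starobinsky Potential

It remains to choose $f$. The property of Eq. (14) that we need is that $P$ is increasing and concave:

$$
P'=\frac{y_1^2}{2\sigma}>0,\qquad P''=-\frac{y_1^2y_2^2}{4\sigma^3}<0. \tag{16}
$$

We introduce the symmetric coordinates of the coset [2,5],

$$
z_1=\frac{\phi}{\sqrt3\,(T+\frac12)},\qquad z_2=\frac{T-\frac12}{T+\frac12},\qquad\Delta=1-|z_1|^2-|z_2|^2 .
$$

They satisfy $\Omega_0\equiv T+\overline T-|\phi|^2/3=|T+\frac12|^2\Delta$. The frozen model lives on the surface $z_2=0$, where $z_1=z$.

Choose any $\rho_0>2/y_3^2$, and let a subscript $0$ on $P$, its derivatives and $\sigma$ denote evaluation at $\rho_0$. This fixes $P_0$ in Eq. (10). We take

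$$
f=\rho_0+\kappa\,(w-1),\qquad\kappa=\frac{2P_0}{P_0'},\qquad w=\frac{h(\phi)}{(T+\frac12)^2\,h(\sqrt3z_1)} . \tag{17}
$$

The visible gauge kinetic functions are taken to be a positive constant times $f$. For the Wess-Zumino choice (4), $w$ is a ratio of linear functions,

$$
w=\frac{1-\phi/\sqrt3}{T+\frac12-\phi/\sqrt3}=1-\frac{z_2}{1-z_1}. \tag{18}
$$

In this case $f$ is holomorphic on the entire coset, including the vacuum $\phi=0$. Its real part vanishes at ${\rm Re}\,w=1-\rho_0/\kappa$, which is how the model evades Eq. (9). For general $h$ we restrict to points where $w$ is regular.

Since $\Omega\le\Omega_0$, Eq. (14) implies

$$
V\ \ge\ V_{\rm red}\equiv\frac{P_0|h(\phi)|^2}{P(\rho)\,\Omega_0^2}=E(w)\,\frac{|h(\sqrt3z_1)|^2}{\Delta^2},\qquad E(w)\equiv\frac{P_0|w|^2}{P(\rho)} . \tag{19}
$$

A concave function lies below its tangent, so

$$
P(\rho)\le P_0+P_0'\,\kappa\,{\rm Re}(w-1)=P_0\bigl(|w|^2-|w-1|^2\bigr).
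$$

Thus $E\ge1$, with equality only at $w=1$. At every point of the region (11), and for all values of all the fields, we conclude that

$$
V\ \ge\ V_0(z_1)\left(1-\frac{|z_2|^2}{1-|z_1|^2}\right)^{-2}\ \ge\ V_0(z_1). \tag{20}
$$

For a matching upper bound, set $z_2=0$, so that $w=1$, and impose Eq. (15). Then $U=|h|^2$ and $|\chi_+|^2+|\chi_-|^2=|p|(\sigma_0+1)/\sqrt{\sigma_0}$. It follows that $\Omega=\Omega_0(1-b\sqrt{V_0})$, where

$$
b=\frac{(P_0-1)(\sigma_0+1)}{3y_1\sqrt{P_0\sigma_0}} .
$$

Let $V_{\min}(z_1)$ be the infimum of the full potential over all other fields in the region (11), the modulus included. Whenever $b\sqrt{V_0}<1$, we have shown that

$$
\boxed{\ V_0(z_1)\ \le\ V_{\min}(z_1)\ \le\ \frac{V_0(z_1)}{\bigl(1-b\sqrt{V_0(z_1)}\bigr)^2}\ } \tag{21}
$$

No approximation has been made. By Eq. (20), any configuration at or below the upper bound has $|z_2|^2\le b\sqrt{V_0}\,(1-|z_1|^2)$. The modulus therefore has neither a runaway nor a distant competing valley in this region.

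For Eq. (4), the inequality $|1-z_1|\ge1-|z_1|$ gives $V_0(z_1)\ge V_S(x)$, with equality for real positive $z_1$. The minimum of the full potential at fixed $x$ is then the Starobinsky potential, up to a relative correction of at most about $\sqrt3\,bM$.

Because $h$ was arbitrary, Eq. (21) applies to every frozen single-field model. This includes the Wess-Zumino models with $\lambda\ne\mu/3$, which shift the spectral index [4].

## The Spectrum During Inflation

We first compute the masses from $V_{\rm red}$ with $K=-3\ln\Omega_0$, and then bound the error. Let $h$ have real coefficients, and write $z_1=t=\tanh(x/\sqrt6)$ and $H^2=V_0/3$.

The surface $z_2=0$ is totally geodesic, being fixed by the isometry $z_2\to-z_2$. The derivative $\partial V_{\rm red}/\partial z_2$ vanishes on it by Eq. (19), since $E$ is minimized at $w=1$. Every solution of the frozen model therefore solves the reduced theory. The covariant masses of $z_2$ are given by ordinary second derivatives, and $z_2$ does not mix with $z_1$.

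Expanding to second order in $\delta w=w-1$ gives

$$
\ln E=(1+2\gamma)({\rm Re}\,\delta w)^2+({\rm Im}\,\delta w)^2,\qquad\gamma=-\frac{P_0P_0''}{P_0'^2}=\frac{y_2^2P_0}{y_1^2\sigma_0}>0 .
$$

At fixed $z_1$, Eq. (17) gives $\delta w=-\nu z_2+O(z_2^2)$, with $\nu=2-\phi h'/h$. The factor $\Delta^{-2}$ adds $2|z_2|^2/(1-t^2)$ to $\ln V_{\rm red}$, and the kinetic term is $3|\partial z_2|^2/(1-t^2)$. Hence

$$
m^2_{{\rm Re}\,z_2}=H^2\bigl[2+(1+2\gamma)(1-t^2)\nu^2\bigr],\qquad m^2_{{\rm Im}\,z_2}=H^2\bigl[2+(1-t^2)\nu^2\bigr]. \tag{22}
$$

Both are at least $2H^2$ for every $h$. In the Starobinsky case $\nu=1/(1-t)$, so that $(1-t^2)\nu^2=e^{\sqrt{2/3}\,x}$.

For the phase of the inflaton in the Starobinsky case, put $z_1=te^{i\theta}$. The metric is $dx^2+G\,d\theta^2$ with $G=6t^2/(1-t^2)^2$, and $V_0=V_S\,[1+2t(1-\cos\theta)/(1-t)^2]$. The covariant mass is

$$
m_\theta^2=\frac{\partial_\theta^2V_0}{G}+\frac{\partial_xG}{2G}\,\partial_xV_0=H^2\left[\frac{(1+t)^2}{t}+\frac{(1+t^2)(1-t)}{t^2}\right]=H^2\Bigl(3+\frac1{t^2}\Bigr). \tag{23}
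$$

Each visible scalar receives $2H^2$ from the factor $\Omega^{-2}$, in addition to its non-negative supersymmetric mass squared.

To control the reduction, fix $y_i$ and $\rho_0$, and let $x$ range over a compact interval with $x>0$. In unitary gauge, write the eight new fields as $\sqrt M\,\xi$. With the visible fields at the origin, every term of $U$ scales as $M^2$ except $|W_\phi|^2\propto M^3$. Also $\Omega=\Omega_0-M|\xi|^2/3$, so $V/M^2$ is smooth in $M$ down to $M=0$.

At $M=0$ this function has the non-degenerate minimum (15) in $\xi$. By the implicit function theorem the minimum persists for small $M$, and its value is $V_{\rm red}[1+O(M)]$, together with its derivatives. A second application, using the positive curvature in $z_2$ and $\theta$, locates the valley at $\theta=0$ and $z_2=O(M)$.

In the coordinates $(z,\xi)$, the $zz$ block of the metric is corrected at $O(M)$, and the $z\xi$ and $\xi\xi$ blocks are themselves $O(M)$. The $\xi$ modes therefore have $m^2$ of order $M$, far above $H^2\sim M^2$. The light masses follow from the Schur complement of the $\xi\xi$ block of the Hessian, which at leading order is the Hessian of $V_{\rm red}$. Equations (22) and (23), and the normalization of $x$, thus hold in the full theory up to relative corrections $O(M)$.

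The valley bends only by $O(\sqrt M)$, toward the heavy fields. The single-field predictions of Ref. [4] therefore carry over: $n_s\simeq0.965$ and $r\simeq0.0035$ at $x=5.35$, which is 55 e-folds before the end of inflation.

As a benchmark, take $g=\rho_0^{-1/2}=0.1$ and $y_1=y_2=y_3=\sqrt8\,g$. Then

$$
\sigma_0=3,\qquad P_0=5,\qquad\kappa=\tfrac{15}{2}\rho_0,\qquad\gamma=\tfrac53,\qquad b\simeq4.9 .
$$

The two sides of Eq. (21) differ by at most about $1.1\times10^{-4}$, in relative terms, along the whole trajectory. Table I gives the masses. The gauge boson has $m_V^2=2g^2(|\chi_+|^2+|\chi_-|^2)/\Omega\simeq6g^2b\sqrt{V_0}$.

**Table I.** Leading-order benchmark masses at $x=5.35$.

| Mode | ${\rm Re}\,z_2$ | ${\rm Im}\,z_2$ | $\theta$ | visible scalars | $U(1)$ boson |
|---|---|---|---|---|---|
| $m/H$ | $18.5$ | $9.0$ | $2.0$ | $\ge1.4$ | $280$ |

The value of $\kappa$ in Eq. (17) is not a sensitive tuning. A small change in it moves the non-degenerate minimum of $E$ to a nearby real point $w_*$. For real fields, with $\zeta=1-z_1$, Eqs. (18) and (19) give

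$$
V_{\rm red}=\frac{3M^2E(w)\,(1-\zeta)^2}{\bigl[2-\zeta-\zeta(1-w)^2\bigr]^2}.
$$

This is smooth at $\zeta=0$, so the valley has $w=w_*+O(\zeta)$ and $V_{\rm red}\propto1-w_*(2-w_*)\zeta+O(\zeta^2)$. Since $\zeta\propto e^{-\sqrt{2/3}\,x}$ asymptotically, the plateau and its leading predictions survive.

## The No-Scale Vacuum and $\mathcal F$-$SU(5)$

As $x\to0$, the charged expectation values in Eq. (15) vanish. At $\Phi=0$ we have $U=0$ for every $T$ with ${\rm Re}f>0$. The vacuum energy is zero and the complex modulus is exactly flat, because the force that confined it was proportional to the inflationary energy.

The gravitino mass is $M_{3/2}=|W_0|/\Omega^{3/2}$. The constant $W_0$ does not appear in Eq. (2), so it can take any value without backreaction on inflation. For the same reason, no soft scalar terms are generated and

$$
M_0=A=B_\mu=0 .
$$

In the vacuum $f=\rho_0-\kappa z_2$ and $|F^T|=\Omega M_{3/2}$. The gauginos acquire the universal mass

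$$
M_{1/2}=\frac{|F^T\partial_Tf|}{2\,{\rm Re}f}=\frac{\kappa\,\Omega}{2\rho\,|T+\frac12|^2}\,M_{3/2}. \tag{24}
$$

These are the boundary conditions of No-Scale $\mathcal F$-$SU(5)$.

The gaugino mass is tied to inflation. At leading order in $M$, Eq. (14) gives the $D$-term fraction of the inflationary energy as $V_D/V=-\partial\ln U/\partial\ln\rho=\rho_0P_0'/P_0=2\rho_0/\kappa$. At the end point $T=1/2$ of the valley, therefore,

$$
\frac{M_{1/2}}{M_{3/2}}=\left.\frac{V}{V_D}\right|_{\rm inflation}, \tag{25}
$$

which is $15/4$ in the benchmark. Any later motion of $T$ changes this ratio according to Eq. (24). A Higgs bilinear proportional to $W_0$ in $W_{\rm vis}$ [16] makes $c=\mu/M_{1/2}$ independent of $W_0$, while keeping $B_\mu=0$.

With Eq. (10) alone, the fields $\chi_\pm$, $X$ and $\psi_i$ are massless in this vacuum and have further flat directions. They become massive if we add $m(\chi_+\chi_-+X\psi_1+\psi_2\psi_3+\psi_4^2)$ to $W$. The theory remains strictly No-Scale. Since the inflationary valley is non-degenerate, it persists for sufficiently small $m/\sqrt M$.

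## Conclusions

We have shown that Starobinsky inflation does not require the No-Scale modulus to be frozen, given a superpotential, or stabilized by a deformation of the Kähler potential. A strictly No-Scale theory needs a $D$-term whose gauge kinetic function is singular or loses positivity somewhere in the coset, and Eqs. (10) and (17) show that such a sector can be sufficient. The full potential reproduces any frozen single-field model within the bounds of Eq. (21). In the Starobinsky case all other scalars are stable, and the valley ends in a vacuum with a flat modulus and the one-parameter SUSY breaking assumed in Ref. [3].

The result has several limits. The function $f$ is chosen, and has not been derived from a compactification. The Wess-Zumino relation $\lambda=\mu/3$ remains an input, and the form of $w$ must match it. We have not computed loop corrections, nor treated the region outside Eq. (11), reheating, or the later cosmology of the light modulus. The collider and electroweak fine-tuning analyses of Ref. [3] are separate questions, which this work does not address.

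## References

1. A. A. Starobinsky, Phys. Lett. B **91**, 99 (1980).
2. E. Cremmer, S. Ferrara, C. Kounnas and D. V. Nanopoulos, Phys. Lett. B **133**, 61 (1983); J. Ellis, C. Kounnas and D. V. Nanopoulos, Nucl. Phys. B **247**, 373 (1984).
3. T. Li, J. A. Maxin, D. V. Nanopoulos and J. W. Walker, "The 14 TeV LHC Takes Aim at SUSY: A No-Scale Supergravity Model for LHC Run 2," arXiv:1508.00568.
4. J. Ellis, D. V. Nanopoulos and K. A. Olive, Phys. Rev. Lett. **111**, 111301 (2013), arXiv:1305.1247.
5. J. Ellis, C. Kounnas and D. V. Nanopoulos, Phys. Lett. B **143**, 410 (1984); J. Ellis, D. V. Nanopoulos and K. A. Olive, arXiv:1307.3537.
6. R. Kallosh and A. Linde, arXiv:1306.3214.
7. J. Ellis, D. V. Nanopoulos, K. A. Olive and S. Verner, arXiv:1812.02192.
8. J. Ellis, T. Gherghetta, K. Kaneta, W. Ke and K. A. Olive, arXiv:2603.02389.
9. I. Antoniadis, C. Markou and D. V. Nanopoulos, arXiv:2605.05295, and references therein.
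10. E. Dudas and C. Wieck, arXiv:1506.01253.
11. L. Covi, M. Gómez-Reino, C. Gross, J. Louis, G. A. Palma and C. A. Scrucca, arXiv:0805.3290.
12. S. Antusch, M. Bastero-Gil, K. Dutta, S. F. King and P. M. Kostka, arXiv:0808.2425 and arXiv:0905.0905.
13. J. Ellis, Z. Lalak, S. Pokorski and K. Turzyński, hep-th/0606133; W. Buchmüller, V. Domcke and C. Wieck, arXiv:1309.3122; T. Li, Z. Li and D. V. Nanopoulos, arXiv:1405.0197; K. Kadota, T. Kobayashi, I. Saga and K. Sumita, arXiv:1801.05982.
14. T. Azeyanagi, T. Kobayashi, A. Ogasahara and K. Yoshioka, arXiv:1208.0796.
15. E. Witten, Nucl. Phys. B **471**, 135 (1996).
16. J. A. Casas and C. Muñoz, Phys. Lett. B **306**, 288 (1993).
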